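\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\tX}{{\widetilde X}}

\begin{document}

\title[The structure of Nori's fundamental group scheme]{A short proof of the structure theorems for Nori's fundamental group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault, Hai and Sun proved that Nori's fundamental group scheme maps onto the product of its \'etale and local quotients, and described the representations of the kernel. This note derives both theorems from flat descent along the universal principal bundle.
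\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a proper reduced $k$-scheme with $H^0(X,\sO_X)=k$ and with a point $x\in X(k)$. Nori \cite{N1}, \cite{N2} attached to these data a profinite group scheme $\pi^N(X,x)$. It has a largest pro-\'etale quotient $\pi^\et(X,x)$ and a largest pro-local quotient $\pi^F(X,x)$, whence a homomorphism
\begin{equation}\label{eq:main}
\pi^N(X,x)\longrightarrow \pi^\et(X,x)\times\pi^F(X,x).
\end{equation}
Esnault, Hai and Sun \cite{EHS} showed that \eqref{eq:main} is faithfully flat, and that its kernel $K$ need not be trivial. Their central theorem identifies $\Rep(K)$ with an explicit category $\sE$ of sheaves on finite, possibly non-reduced, covers of $X$. Along the way they describe the kernel $L$ of $\pi^N(X,x)\to\pi^\et(X,x)$ by a similar category $\sD$. These are Theorems 4.1, 5.7 and 3.8 of \cite{EHS}, in the numbering of the preprint version, which we use throughout. We reprove all three, under the same hypotheses and for the same categories (see Theorems \ref{thm:surj} and \ref{thm:main}).

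The argument of \cite{EHS} goes from categories to groups. It shows that $\sD$ and $\sE$ are Tannaka categories, and it verifies on three occasions a criterion for the exactness of a sequence of Tannaka group schemes. This takes strongly semistable bundles, base change for $\pi^N$, a descent theorem for subbundles proved by induction on a composition series, and the computation of maximal trivial subobjects. Hai and dos Santos \cite[Section 3]{HS} gave a second route to the description of $L$, which still relies on the direct image theorem and the exactness criterion of \cite{EHS}. Fundamental group schemes of finite covers have since been studied in greater generality in \cite{AE}, \cite{ABETZ} and \cite{LW}, but we know of no second proof of the theorem on $\sE$.

Our method is to start from the groups, and it needs none of the tools just listed. There are three steps. Each cover occurring in $\sE$ is the quotient of Nori's universal bundle $\tX$ by a subgroup of $\pi^N(X,x)$, and the sheaves on the cover which become free on $\tX$ are the representations of this subgroup. In Section 2 we see that direct images preserve and detect this property. In Section 3 a wreath product shows that on an \'etale cover these sheaves are exactly Nori's bundles. The definition of $\sE$ then becomes a statement about subgroups of $\pi^N(X,x)$, and in Sections 4 and 5 the theorems follow from the fact that a group scheme which is both pro-\'etale and pro-local is trivial. That $\sE$ is a Tannaka category comes out as a consequence. We assume only Nori's construction, flat descent, and the generalities on affine group schemes recalled in Appendix A.

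Several ingredients have earlier sources. Presenting a sheaf by pull-backs of direct images, as in Proposition \ref{prop:push}, is the idea of \cite[Proposition 2.8]{EHS}. Proposition \ref{prop:etale} is a known statement, see \cite[Theorem 2.10]{EHS} and \cite[Theorem I]{ABETZ}. The wreath product in its proof is the classical construction of a Galois closure of a tower, which is studied for torsors in \cite{ABETZ}. The system of groups $\pi^F(X_S,x_S)$ is used to describe $L$ in \cite{HS}. Lemma \ref{lem:goursat} is a form of Goursat's argument; compare \cite[Lemma 3.1]{AB} for finite group schemes. What we add is the translation of $\sE$ in Proposition \ref{prop:objects} and the direct computation which it allows.

\section{Nori's category and the universal bundle}

Subgroups are closed subgroup schemes, and their intersections are taken as schemes. We write $k[H]$ for the coordinate ring of an affine group scheme $H$, and $\Rep(H)$ for the category of its finite dimensional representations.

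A bundle on $X$ is \emph{Nori finite} if it has the form $P\times^H M$, where $H$ is a finite $k$-group scheme, $P\to X$ is a principal $H$-bundle and $M\in\Rep(H)$. These are Nori's essentially finite bundles. We use the following results of \cite[Section 3]{N1} and \cite[Chapters I, II]{N2}.
\begin{itemize}
\item[(N1)] The full subcategory $\sC^N(X)$ of Nori finite bundles, with the fiber functor $V\mapsto V|_x$, is a neutral Tannaka category. Its group $G:=\pi^N(X,x)$ is profinite.
\item[(N2)] There is a principal $G$-bundle $\tX\to X$, with a rational point $\tilde x$ above $x$, such that $M\mapsto\tX\times^GM$ is a tensor equivalence $\Rep(G)\to\sC^N(X)$ inverse to the fiber functor. One has $H^0(\tX,\sO_\tX)=k$.
\end{itemize}
The subcategories corresponding to the quotients $\pi^\et(X,x)$ and $\pi^F(X,x)$ of $G$ are denoted by $\sC^\et(X)$ and $\sC^F(X)$. The objects of the latter are called \emph{$F$-finite}.

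\begin{nota}
The letter $U$ stands for a finitely generated Tannaka subcategory of $\sC^N(X)$, that is, for the representation category of a finite quotient $G_U=G/N_U$. We reserve the letter $S$ for those contained in $\sC^\et(X)$, and $T$ for those contained in $\sC^F(X)$. Thus $G_S$ is \'etale and $G_T$ is local. The subcategory generated by $U$ and $U'$ is written $U\cup U'$, so that $N_{U\cup U'}=N_U\cap N_{U'}$.

Let $X_U=\tX\times^GG_U$, and let $x_U$ be the image of $\tilde x$. Then
\[
\tau_U:\tX\to X_U\qquad\text{and}\qquad \pi_U:X_U\to X
\]
are principal bundles under $N_U$ and $G_U$. For $U\subset U'$ there is a finite flat projection $\pi_{U',U}:X_{U'}\to X_U$. The kernels of $G\to\pi^\et(X,x)$, of $G\to\pi^F(X,x)$ and of \eqref{eq:main} are respectively
\begin{equation}\label{eq:kernels}
L=\bigcap_S N_S,\qquad J=\bigcap_T N_T,\qquad K=L\cap J=\bigcap_{S,T}N_{S\cup T}.
\end{equation}
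\end{nota}

\begin{defn}
A quasi-coherent sheaf $V$ on $X_U$ is \emph{split} if $\tau_U^*V$ is free of finite rank. In this case we set $\omega(V)=H^0(\tX,\tau_U^*V)$.
\end{defn}

\begin{lem}\label{lem:descent}
Split sheaves on $X_U$ are vector bundles, and $\omega$ is a tensor equivalence from their category to $\Rep(N_U)$. The vector space underlying $\omega(V)$ is $V|_{x_U}$. Pull-back to $X_{U'}$ corresponds to restriction to $N_{U'}$.
\end{lem}

\begin{proof}
By flat descent, quasi-coherent sheaves on $X_U$ are equivalent to $N_U$-equivariant ones on $\tX$, and being a vector bundle descends. Since $H^0(\tX,\sO_\tX)=k$, the functor $M\mapsto\sO_\tX\otimes_kM$ identifies finite dimensional vector spaces with free sheaves of finite rank. Its inverse is given by global sections, or equally by the fiber at $\tilde x$. Since $H^0(\tX\times N_U,\sO)=k[N_U]$, an equivariant structure on $\sO_\tX\otimes_kM$ is the same as a representation of $N_U$ on $M$. The last assertion follows from $\tau_U=\pi_{U',U}\circ\tau_{U'}$.
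\end{proof}

In particular, by (N2), the split sheaves on $X$ itself are the Nori finite bundles.

\begin{prop}\label{prop:push}
Let $U\subset U'$, let $f=\pi_{U',U}$, and let $V$ be a quasi-coherent sheaf on $X_{U'}$.
\begin{itemize}
\item[1)] $V$ is split if and only if $f_*V$ is split.
\item[2)] Let $V$ be split, and let $H$ be a normal subgroup of $N_U$ contained in $N_{U'}$. Then $H$ acts trivially on $\omega(V)$ if and only if it acts trivially on $\omega(f_*V)$.
\end{itemize}
\end{prop}

\begin{proof}
1) Let $V$ be split and put $M=\omega(V)$. By descent, $f_*V=(\tau_{U*}\sO_\tX\otimes_kM)^{N_{U'}}$. Invariants are a kernel, so they commute with the flat pull-back $\tau_U^*$. As $\tX\times_{X_U}\tX=\tX\times N_U$, we get
\[
\tau_U^*f_*V=\sO_\tX\otimes_k\big(k[N_U]\otimes_kM\big)^{N_{U'}}.
\]
This sheaf is free, and its rank is finite because $f$ is finite. So $f_*V$ is split, and $\omega(f_*V)$ is the induced representation
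\begin{equation}\label{eq:ind}
\{\varphi:N_U\to M \mid \varphi(gn)=n^{-1}\varphi(g)\text{ for } g\in N_U,\ n\in N_{U'}\},
\end{equation}
on which $N_U$ acts by left translation. Here $\varphi$ is a morphism of schemes, and points have values in arbitrary $k$-algebras.

Conversely, let $f_*V$ be split. Then $V_0=f^*f_*V$ is split, and by the first part so is $V_1=f^*f_*V_0$. Since $f$ is affine, there is a canonical exact sequence
\[
V_1\longrightarrow V_0\longrightarrow V\longrightarrow0.
\]
If $f$ is given locally by $A\to B$, it reads $B\otimes_AB\otimes_AV\to B\otimes_AV\to V\to0$, with first map $b\otimes b'\otimes v\mapsto bb'\otimes v-b\otimes b'v$. Hence $\tau_{U'}^*V$ is the cokernel of a matrix with entries in $H^0(\tX,\sO_\tX)=k$, and so it is free of finite rank.

2) If $H$ acts trivially on $M$, then for $h\in H$ and $\varphi$ in \eqref{eq:ind} we have $\varphi(hg)=\varphi(g\cdot g^{-1}hg)=\varphi(g)$. For the converse, the surjection $V_0\to V$ makes $M$ a quotient of the restriction of $\omega(f_*V)$ to $N_{U'}$.
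\end{proof}

\section{The fundamental group scheme of an \'etale cover and its local quotient}

The scheme $X_S$ is finite and \'etale over $X$, hence proper and reduced. Its global functions inject into $H^0(\tX,\sO_\tX)=k$. So Nori's theory applies to $(X_S,x_S)$.

\begin{prop}\label{prop:etale}
A sheaf on $X_S$ is split if and only if it is Nori finite. Thus $\pi^N(X_S,x_S)=N_S$.
\end{prop}

\begin{proof}
If $V$ is split, then $\omega(V)$ factors through $N_S/N_U$ for some $U\supset S$, by Lemma \ref{lem:limit} (iii). So $V$ is associated with the finite principal bundle $X_U\to X_S$.

Conversely, let $V=P\times^HM$, where $P\to X_S$ is a principal bundle under a finite group scheme $H$. By Proposition \ref{prop:push}, it is enough to show that $\pi_{S*}V$ is Nori finite on $X$. Let $d$ be the degree of $\pi_S$, and let $Z$ be the complement of the diagonals in the $d$-fold fiber power of $X_S$ over $X$. Since $\pi_S$ is \'etale, $Z\to X$ is a principal bundle under the symmetric group $\mathfrak S_d$. Let $Q$ be the preimage of $Z$ in the $d$-fold fiber power of $P$ over $X$. It is a principal $H^d$-bundle over $Z$, so it is finite and faithfully flat over $X$.

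A point of $Q$ with values in an $X$-scheme $B$ consists of an isomorphism $X_S\times_XB\cong\coprod_{i=1}^dB$ over $B$, together with a section of $P$ on each of the $d$ sheets. Two such points differ by a unique $B$-point of the finite group scheme $\Gamma=H^d\rtimes\mathfrak S_d$. So $Q\to X$ is a principal $\Gamma$-bundle. Each such point identifies the pull-back of $\pi_{S*}V$ to $B$ with $\sO_B\otimes_kM^{\oplus d}$, and a change of point changes this identification by the natural action of $\Gamma$ on $M^{\oplus d}$. This says that $\pi_{S*}V\cong Q\times^\Gamma M^{\oplus d}$.

The last assertion now follows from Lemma \ref{lem:descent}.
\end{proof}

\begin{nota}\label{nota:J}
We put $J_S=\Ker\big(N_S\to\pi^F(X_S,x_S)\big)$. This is the smallest normal subgroup of $N_S$ with pro-local quotient. By Proposition \ref{prop:etale}, a sheaf $V$ on $X_S$ is $F$-finite if and only if it is split and $J_S$ acts trivially on $\omega(V)$.
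\end{nota}

\begin{lem}\label{lem:J}
\begin{itemize}
\item[1)] If $S\subset S'$, then $J_{S'}\subset J_S\subset N_S\cap J$.
\item[2)] If $S=U\cap\sC^\et(X)$, then $J_S\subset N_U$.
\end{itemize}
\end{lem}

\begin{proof}
1) The homomorphisms $N_{S'}\to N_S/J_S$ and $N_S\to G/J$ have pro-local images.

2) Here $G_S$ is the largest \'etale quotient of $G_U$. So $N_S/N_U$ is the identity component of $G_U$, which is local.
\end{proof}

\section{The map to the product of the \'etale and local quotients is faithfully flat}

\begin{thm}\label{thm:surj}
The homomorphisms $L\to\pi^F(X,x)$ and
\[
\pi^N(X,x)\to\pi^\et(X,x)\times\pi^F(X,x)
\]
are faithfully flat.
\end{thm}

We deduce this from a lemma which will also compute the morphisms in $\sE$.

\begin{lem}\label{lem:goursat}
Let $H$ be a subgroup of $G$. Then $H\cap L$ maps onto every pro-local quotient of $H$.
\end{lem}

\begin{proof}
Let $\Lambda$ be such a quotient. The image of $H\cap L$ is normal in $\Lambda$; let $C$ be the quotient of $\Lambda$ by this image. Then $C$ is pro-local. It is also a quotient of $H/(H\cap L)\subset\pi^\et(X,x)$, hence pro-\'etale. So $k[C]$ is reduced and its augmentation ideal consists of nilpotent elements, which forces $C=1$.
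\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
The lemma with $H=G$ gives the first assertion. The image of \eqref{eq:main} therefore contains $1\times\pi^F(X,x)$. As it also maps onto $\pi^\et(X,x)$, it is the whole product.
\end{proof}

\section{The representation category of the kernel}

We first recall the categories of \cite[Definitions 3.5, 5.2 and 5.4]{EHS}. A sheaf and its pull-backs to higher covers are denoted by the same letter.

\begin{defn}\label{defn:E}
Let $\sE(X_{S\cup T})$ be the full subcategory of quasi-coherent sheaves on $X_{S\cup T}$ whose direct image on $X$ is Nori finite and whose direct image on $X_S$ is $F$-finite.
\begin{itemize}
\item[1)] An object of $\sE$ is a pair $(X_{S\cup T},V)$ with $V\in\sE(X_{S\cup T})$. For two objects $A_i=(X_{S_i\cup T_i},V_i)$ and $S=S_1\cup S_2$, one sets
\[
\Hom_\sE(A_1,A_2)=\varinjlim_{T\supset T_1\cup T_2}\Hom_{X_{S\cup T}}(V_1,V_2).
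\]
\item[2)] An object of $\sD$ is a pair $(X_S,V)$ with $V\in\sC^F(X_S)$. For two objects $A_i=(X_{S_i},V_i)$ and $S=S_1\cup S_2$, one sets
\[
\Hom_\sD(A_1,A_2)=\Hom_{X_S}(V_1,V_2).
\]
\end{itemize}
In both cases, compositions and tensor products are formed after pull-back to a common cover, and the fiber functor takes the fiber of $V$ at the base point. The functor $q:\sD\to\sE$ sends $(X_S,V)$ to the same pair, with $T$ trivial.
\end{defn}

We do not assume that compositions and tensor products are well defined; this will be part of the proof. The objects are described as follows.

\begin{prop}\label{prop:objects}
The functor $\omega$ is an equivalence
\[
\sE(X_{S\cup T})\xrightarrow{\ \cong\ }\Rep(N_{S\cup T}/J_S).
\]
The categories $\sE(X_{S\cup T})$ consist of vector bundles. They are preserved by tensor products, by duals, and by the pull-backs obtained by enlarging $S$ and $T$.
\end{prop}

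\begin{proof}
By Proposition \ref{prop:push}, 1), the direct image of $V$ on $X$ is Nori finite exactly when $V$ is split, and then its direct image $W$ on $X_S$ is split as well. The group $J_S$ is normal in $N_S$, and it lies in $N_{S\cup T}$ by Lemma \ref{lem:J}, 1). By Notation \ref{nota:J} and Proposition \ref{prop:push}, 2), $W$ is $F$-finite exactly when $J_S$ acts trivially on $\omega(V)$. All assertions now follow from Lemma \ref{lem:descent}, the one on pull-backs because $J_{S'}\subset J_S$ for $S\subset S'$.
\end{proof}

\begin{thm}\label{thm:main}
Definition \ref{defn:E} yields $k$-linear abelian rigid tensor categories, and $V\mapsto\omega(V)$ defines tensor equivalences
\[
\sE\xrightarrow{\ \cong\ }\Rep(K),\qquad \sD\xrightarrow{\ \cong\ }\Rep(L)
\]
compatible with the fiber functors. They transform $q$ into restriction from $L$ to $K$. Consequently the Tannaka group of $\sD$ is $L$, and $q$ identifies the Tannaka group of $\sE$ with the kernel of $L\to\pi^F(X,x)$, which is the kernel of \eqref{eq:main}.
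\end{thm}

\begin{proof}
\emph{Morphisms.} Let $A_1,A_2$ and $S$ be as in Definition \ref{defn:E}, 1), and put $M=\Hom_k(\omega(V_1),\omega(V_2))$. This is a representation of $N_{S\cup T_1\cup T_2}$, and $J_S$ acts trivially on it by Proposition \ref{prop:objects}. We have
\begin{equation}\label{eq:hom}
\Hom_\sE(A_1,A_2)=\bigcup_{T\supset T_1\cup T_2}M^{N_S\cap N_T}=M^{N_S\cap J}=M^K.
\end{equation}
The first equality is Lemma \ref{lem:descent}, and the second is Lemma \ref{lem:limit} (ii). For the third, the group $H=N_S\cap J$ acts on $M$ through $H/J_S\subset N_S/J_S$, which is pro-local. By Lemma \ref{lem:goursat}, its subgroup $H\cap L=K$ maps onto $H/J_S$, and so has the same invariants as $H$.

Thus taking the fiber at the base point identifies morphisms in $\sE$ with $K$-equivariant linear maps. This description does not change when the objects are pulled back to higher covers. So a composite formed on a common cover comes from a unique morphism in the sense of Definition \ref{defn:E}, and it corresponds to the composite of the linear maps. The same holds for tensor products of morphisms, while tensor products of objects exist by Proposition \ref{prop:objects}. Hence $\sE$ is a $k$-linear tensor category, and $\omega:\sE\to\Rep(K)$ is a fully faithful tensor functor compatible with the fiber functors.

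\emph{Objects.} Let $R\in\Rep(K)$. By \eqref{eq:kernels} and Lemma \ref{lem:limit} (i), the action on $R$ extends to some $N_{S\cup T}$. By Lemma \ref{lem:limit} (iii), the extended action is trivial on $N_U$ for some $U\supset S\cup T$. Put $S'=U\cap\sC^\et(X)$. Then $S'\supset S$, and $J_{S'}\subset N_U$ by Lemma \ref{lem:J}, 2). So $R$ is a representation of $N_{S'\cup T}/J_{S'}$, and by Proposition \ref{prop:objects} it comes from an object of $\sE(X_{S'\cup T})$. Therefore $\omega$ is an equivalence. In particular $\sE$ is abelian and rigid.

\emph{The category $\sD$.} Repeat the two steps with every $T$ trivial. In place of \eqref{eq:hom} one gets $\Hom_\sD(A_1,A_2)=M^{N_S}=M^L$, by Lemma \ref{lem:goursat} for $H=N_S$. A representation of $L=\bigcap_SN_S$ extends to some $N_S$, and so comes from a representation of some $N_{S'}/J_{S'}$, that is, from an $F$-finite bundle on $X_{S'}$.

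Both equivalences are given by restricting $\omega(V)$ to a subgroup, so $q$ corresponds to restriction from $L$ to $K$.
\end{proof}

\begin{rmk}
In \cite{EHS}, the Tannaka group of $\sD$ is mapped to $G$ by means of the functor $\sC^N(X)\to\sD$, $V\mapsto(X_S,\pi_S^*V)$, where $S=U\cap\sC^\et(X)$ and $U$ is generated by $V$. By Lemma \ref{lem:J}, 2) this pair is an object of $\sD$, and by Lemma \ref{lem:descent} the functor is restriction from $G$ to $L$. So the identifications of Theorem \ref{thm:main} are those of \cite{EHS}.
\end{rmk}

\appendix
\section{Intersections of subgroup schemes}

We have used the following standard facts on affine group schemes over a field, for which see \cite[Chapters 6 and 14--16]{W}. A homomorphism is faithfully flat if and only if it is injective on coordinate rings; we then say that it is onto, and call its target a quotient. The quotient by a normal subgroup exists, and every homomorphism identifies the quotient by its kernel with a subgroup of the target. Subgroups and quotients of pro-\'etale groups are pro-\'etale, and likewise for pro-local groups. The largest \'etale quotient of a finite group scheme is its quotient by the identity component.

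It remains to record the usual passage to the limit.

\begin{lem}\label{lem:limit}
Let $(H_i)$ be a decreasing directed family of subgroups of an affine $k$-group scheme, and let $H=\bigcap_iH_i$.
\begin{itemize}
\item[(i)] Every $M\in\Rep(H)$ is the restriction of a representation of some $H_i$.
\item[(ii)] For $M\in\Rep(H_i)$ one has $M^H=\bigcup_{j\ge i}M^{H_j}$.
\item[(iii)] If $H=1$, then every $M\in\Rep(H_i)$ is trivial on some $H_j$ with $j\ge i$.
\end{itemize}
\end{lem}

\begin{proof}
We have $k[H]=\varinjlim k[H_i]$ and $k[H]\otimes k[H]=\varinjlim k[H_i]\otimes k[H_i]$. A representation of $H$ on $k^r$ is a matrix $(a_{uv})$ over $k[H]$ subject to the finitely many equations
\[
\Delta(a_{uv})=\sum_wa_{uw}\otimes a_{wv},\qquad \varepsilon(a_{uv})=\delta_{uv},
\]
where $\Delta$ and $\varepsilon$ are the coproduct and the counit. Lift the entries to some $k[H_i]$. After increasing $i$, the equations hold there, which gives (i). In the same way, the invariance of a vector $(m_v)$ is expressed by the finitely many equations $\sum_va_{uv}m_v=m_u$. They hold in $k[H]$ if and only if they hold in some $k[H_j]$, which gives (ii). Finally (iii) follows from (ii), as $M$ has finite dimension.
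\end{proof}

\end{document}
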